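\documentclass{article}

\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pm}{\mathbb P}
\newcommand{\expE}{\mathbb E}
\newcommand{\calT}{\mathcal T}
\newcommand{\calE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\glSurv}{\mathrm{glSurv}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\esssup}{\operatorname{ess\,sup}}
\newcommand{\rs}{\rho^{*}_{c,x}}
\newcommand{\rp}{\rho'_{c,x}}
\newcommand{\rpp}{\rho''_{c,x}}
\newcommand{\rmom}{\rho^{(p)}_{c,x}}
\newcommand{\lp}{\lambda'_{c,x}}
\newcommand{\lpp}{\lambda''_{c,x}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
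\newtheorem{rmk}[theo]{Remark}

\title{Sharp criteria for the global survival of branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maillard and Tough proved that a branching Markov process survives globally when a generalised principal eigenvalue $\lambda'$ of its expectation semigroup is positive. They assumed bounded offspring in discrete time and local branching in continuous time, and asked whether locality is needed. We determine the exact scope of this criterion. If the number of children has uniformly bounded moments of order $p>1$, then $p\lambda'>\lambda''$ implies survival, however the children are displaced. Here $\lambda''$ is the growth rate of the expected population. Matching examples exist for every offspring law with finite mean. In particular, $\lambda'>0$ guarantees survival for all displacement mechanisms if and only if all offspring moments are finite. We then dispense with moment assumptions altogether. A truncated eigenvalue gives the dimension of the boundary of the genealogical tree, and a capacity gives the survival probability up to a factor $3$, including at criticality.
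\end{abstract}

\section{Introduction}

Whether an irreducible branching process with finitely many types can survive is decided by the Perron--Frobenius eigenvalue of its mean matrix \cite{Harris}. With infinitely many types, the population may survive while deserting every finite set of types. The probability of this \emph{global} survival is still given by an extremal fixed point of the generating functional \cite{Moyal}, but the fixed point equation is nonlinear and can rarely be solved. One would like to know how much of the answer is contained in the first moments.

For continuous-time branching random walks on weighted graphs, Bertacchi and Zucca \cite[Theorem 4.2]{BZ} expressed the global critical parameter through bounded solutions of a linear inequality. Maillard and Tough \cite{MT} developed such a criterion on general state spaces, by extending to positive semigroups the generalised principal eigenvalues $\lambda'$ and $\lambda''$ of Berestycki and Rossi \cite{BR}. They proved that $\lambda'<0$ forces extinction. They also proved that $\lambda'>0$ implies survival, with growth at every rate below $\lambda'$, in two cases: in discrete time when the offspring is uniformly bounded \cite[Theorem 2.4]{MT}, and in continuous time when children are born at the position of their parent \cite[Theorem 3.5]{MT}. Whether the latter restriction is necessary is left open in \cite[Remark 3.6]{MT}. At $\lambda'=0$ both outcomes occur. For self-adjoint diffusions, Rossi and Tough \cite{RT} have since found the dimensions in which survival at criticality is possible.

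More is known when the type of a particle is just its generation, that is, in a varying environment. There, survival is decided by a series involving the first two moments, under regularity conditions \cite{Agresti,Kersting}, and the dimension of the family tree has been computed under similar conditions \cite{Lyons92,BM}. Some condition is needed, since any sequence of means is compatible with extinction if rare, very large litters are allowed \cite{BRZ}; see also \cite{Zucca}. For percolation on a fixed tree, Lyons \cite{Lyons90,Lyons92} identified the critical point through the branching number, and estimated the percolation probability by a capacity.

In this paper we find the precise condition under which $\lambda'$ governs global survival, and we give criteria that replace it when this condition fails.

\paragraph{Main contributions.}
In discrete time, read $\lambda=\log\rho$ in what follows.
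\begin{itemize}
\item Uniformly bounded offspring moments of order $p>1$, together with $p\lambda'>\lambda''$, imply survival and growth at every rate below $\lambda'$ (Corollary~\ref{cor:moments} and Theorem~\ref{th:cont}). If all moments are bounded, $\lambda'>0$ suffices. In continuous time, only the children that are displaced at birth need these moments, so the result contains the theorem of \cite{MT} for local branching.

\item The threshold is optimal for \emph{every} offspring law. If the moments of the law are finite up to order $\alpha$ and infinite beyond, then a pair $0<\lambda'\le\lambda''$ guarantees survival exactly when $\alpha\lambda'>\lambda''$ (Corollary~\ref{cor:iff} and Theorem~\ref{th:cont_sharp}). This answers the question of \cite{MT}: locality cannot be dropped under their standing assumptions, nor be replaced by the finiteness of any one moment.

\item We introduce a truncated eigenvalue $\lambda^*\le\lambda'$ whose sign governs survival without any moment assumption. When survival is possible, it is the essential supremum of the dimension of the boundary of the genealogical tree (Theorem~\ref{th:star}). In discrete time we determine all possible triples $(\lambda^*,\lambda',\lambda'')$ (Theorem~\ref{th:range}).

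\item We give a necessary and sufficient condition for survival that includes the critical case and requires no moments: the survival probability lies between a capacity and three times that capacity (Theorem~\ref{th:cap}).
\end{itemize}
The last criterion is variational rather than explicit. In continuous time we keep the assumption of \cite{MT} that the branching rate is bounded.

\paragraph{Overview of the paper.}
Section~\ref{sec:discrete} treats discrete time. Section~\ref{sec:continuous} transfers the results to continuous time. The examples that establish optimality are constructed in Section~\ref{sec:examples}.

\section{Discrete-time results}
\label{sec:discrete}

We keep the notation of \cite{MT}. Let $E$ be a measurable space and let $pB(E)$ be the set of measurable functions $E\to[0,\infty]$. Let $pB_b(E)$ and $pB_1(E)$ consist of those that are bounded, respectively bounded by $1$. In a branching Markov chain (BMC), each particle is independently replaced by a \emph{litter} of children, whose law depends measurably on the position of the parent. Litters are assumed to be almost surely finite. Under $\Pm_x$ the chain starts with one particle at $x$. The particles form a tree $\calT$, in which the particle $w$ has position $X_w$ and generation $|w|$. Generation $n$ has $N_n$ particles, the first generation is at $X_1,\dots,X_{N_1}$, and $\glSurv=\{N_n\ge1\ \forall n\}$.

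For $f\in pB(E)$, put
\[
S_f=\sum_{i=1}^{N_1}f(X_i),\qquad mf(y)=\expE_y[S_f],\qquad Tf(y)=\expE_y[1\wedge S_f].
\]
The two eigenvalues of \cite{MT} are
\begin{align*}
\rp&=\sup\{\rho\ge0:\exists u\in pB_b(E):\ mu\ge\rho u,\ u(x)>0\},\\
\rpp&=\inf\{R\ge 0:\exists V\in pB(E):\ mV\le RV,\ V\ge1,\ V(x)<\infty\},
\end{align*}
and we define the \emph{truncated eigenvalue} by
\[
\rs=\sup\{\rho\ge0:\exists u\in pB_b(E):\ Tu\ge\rho u,\ u(x)>0\}.
\]
In both suprema we may take $u\le1$, because $T(\delta u)\ge\delta Tu$ for $\delta\le1$. For $u\le1$ and $V$ as in the first two definitions,
\begin{equation}\label{eq:mean}
\rho^nu(x)\le\expE_x[N_n]\le R^nV(x).
\end{equation}
Together with $T\le m$, this gives $\rs\le\rp\le\rpp\le\sup_y\expE_y[N_1]$.

A \emph{cutset} is a subset of $\calT$ that meets every infinite ray from the root. Following Lyons \cite{Lyons90}, the \emph{branching number} of $\calT$ is
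\[
\br(\calT)=\sup\{\rho>0:H_\rho>0\},\qquad H_\rho=\inf_{\mathcal C\text{ cutset}}\ \sum_{w\in\mathcal C}\rho^{-|w|}.
\]
It is $0$ if $\calT$ is finite. Otherwise it is at least $1$, and its logarithm is the Hausdorff dimension of the boundary of $\calT$.

Our first theorem requires no assumption on the litters.

\begin{theo}\label{th:star}
Let $x\in E$.
\begin{enumerate}
\item If $\rs>1$, then $\Pm_x(\glSurv)>0$. If $\Pm_x(\glSurv)>0$, then $\rs\ge1$.
\item We have $\br(\calT)\le\rs$, $\Pm_x$-almost surely. If $\Pm_x(\glSurv)>0$, then $\esssup\br(\calT)=\rs$.
\end{enumerate}
\end{theo}

The first part is a variant of the nonlinear sufficient condition in \cite[Theorem 2.4(2)]{MT}. The main issue is to compare $\rs$ with the linear quantity $\rp$. To this end, define for $p>1$
\[
\rmom=\inf\{R>0:\exists V\in pB(E):\ mV\le RV,\ V(y)\ge\expE_y[N_1^p]\ \forall y\in E,\ V(x)<\infty\}.
\]

\begin{theo}\label{th:main}
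Let $x\in E$ and $p>1$, and suppose that $\rmom<\infty$.
\begin{enumerate}
\item We have
\[
(\rp)^p\le(\rs)^{p-1}\,\rmom.
\]
\item If $(\rp)^p>\rmom$, then $\Pm_x(\glSurv)>0$ and
\begin{equation}\label{eq:growth}
\Pm_x\Big(\liminf_{n\to\infty}\rho^{-n}N_n>0\Big)>0\qquad\text{for all }0<\rho<\rp.
\end{equation}
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:moments}
\begin{enumerate}
\item If $\sup_y\expE_y[N_1^p]<\infty$, then Theorem~\ref{th:main} holds with $\rpp$ in place of $\rmom$.
\item If $\sup_y\expE_y[N_1^p]<\infty$ for every $p$, then $\rs=\rp$. In this case $\rp>1$ implies $\Pm_x(\glSurv)>0$, \eqref{eq:growth} and $\esssup\br(\calT)=\rp$.
\end{enumerate}
\end{cor}

In a varying environment and for $p=2$, the survival statement in the first part also follows from the second moment series of \cite{Agresti,BRZ}. The identity for $\br(\calT)$ has no analogue for the growth rate of $N_n$, which can exceed $\rp$; see Section~\ref{sec:ex_growth}.

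\subsubsection*{Optimality}

Let $\xi$ be an $\N_0$-valued random variable with mean $\mu\in(0,\infty)$ and \emph{moment index}
\[
\alpha=\sup\{p\ge1:\expE[\xi^p]<\infty\}\in[1,\infty].
\]
A BMC is \emph{dominated by $\xi$} if $\Pm_y(N_1\ge k)\le\Pm(\xi\ge k)$ for all $y$ and $k$. The next theorem shows that there are no constraints on the three eigenvalues beyond those found above.

\begin{theo}\label{th:range}
For $s,a,b\in\R$, the following are equivalent.
\begin{enumerate}
\item There are a BMC dominated by $\xi$ and a point $x$ with $(\rs,\rp,\rpp)=(e^s,e^a,e^b)$.
\item We have $s\le a\le b\le\log\mu$ and $a-s\le(b-s)/\alpha$, where $1/\infty=0$.
\end{enumerate}
When these hold, the chain can be chosen irreducible on $E=\N_0$ and, if $s\le0$, such that $\Pm_x(\glSurv)=0$.
\end{theo}

\begin{cor}\label{cor:iff}
Let $\mu>1$ and $0<a\le b\le\log\mu$. Every BMC dominated by $\xi$ with $(\rp,\rpp)=(e^a,e^b)$ satisfies $\Pm_x(\glSurv)>0$ if and only if $\alpha a>b$.

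In particular, the implication $\rp>1\Rightarrow\Pm_x(\glSurv)>0$ holds for all chains dominated by $\xi$ if and only if all moments of $\xi$ are finite.
\end{cor}

\begin{rmk}
A kernel with $m1\le\mu$ is also the mean kernel of a chain with at most $K=\lceil\mu\rceil$ children: take $K$ independent potential children with sub-probability law $m(y,\cdot)/K$. That chain has $\rs=\rp$. Hence, for any finite $p$, two chains with the same mean kernel and bounded $p$-th moments can satisfy $\rs<1$ and $\rs>1$ respectively.
\end{rmk}

\subsubsection*{The critical case}

It remains to decide what happens when $\rs=1$. Call $u\in pB_b(E)$ \emph{admissible} if $Tu\ge u$, which forces $u\le1$. For such $u$, give the litter of a particle at $y$ the weight
\[
A=\frac{\theta(y)}{1\vee S_u},\qquad\text{where }\theta=\frac{u}{Tu}\in[0,1]\quad(0/0=0).
\]
Then $\expE_y[AS_u]=u(y)$. Define a linear kernel $\hat m_u$, a function $d_u$ and an \emph{energy} by
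\[
\hat m_uf(y)=\expE_y[A^2S_f],\qquad d_u(y)=\operatorname{Var}_y(AS_u),\qquad \calE_x(u)=u(x)^2+\sum_{n\ge0}\hat m_u^n\,d_u(x).
\]
Finally, let $\Capa(x)$ be the supremum of $u(x)^2/\calE_x(u)$ over admissible $u$ with $u(x)>0$, where $\sup\emptyset=0$.

\begin{theo}\label{th:cap}
For every BMC and every $x\in E$,
\[
\Capa(x)\le\Pm_x(\glSurv)\le3\Capa(x).
\]
Thus $\Pm_x(\glSurv)>0$ if and only if some admissible $u$ with $u(x)>0$ has finite energy.
\end{theo}

This is a counterpart of Lyons' estimate for percolation on trees \cite{Lyons92}. As in the approach of Benjamini, Pemantle and Peres \cite{BPP} to that estimate, the near-optimal test object is built from the probabilities that we wish to bound.

\begin{rmk}
If $Tu\ge\rho u$ with $\rho>1$, then $A$ and $AS_u$ are at most $1/\rho$. Hence $\hat m_uu\le u/\rho$ and $d_u\le u/\rho$, and the energy is automatically finite. At the other extreme, suppose that $N_1\le K$, $u\le 1/K$ and $mu=u$. Then $A=1$ wherever $u>0$, and the series is $\sum_nm^n(\operatorname{Var}_\cdot S_u)(x)$. In a varying environment this is the classical series of \cite{Agresti,Kersting}.
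\end{rmk}

\subsection{Proofs}

Write $v(y)=\Pm_y(\glSurv)$, and for $f\in pB_1(E)$ let $Gf(y)=\expE_y[1-\prod_i(1-f(X_i))]$. Then
\begin{equation}\label{eq:G}
\expE_y[1-e^{-S_f}]\le Gf(y)\le Tf(y).
\end{equation}
Since litters are finite, $Gv=v$, and therefore $Tv\ge v$. Moreover,
\begin{equation}\label{eq:subsol}
f\in pB_1(E)\text{ and }Gf\ge f\quad\Longrightarrow\quad f\le v,
\end{equation}
because $f(y)\le G^nf(y)\le G^n1(y)=\Pm_y(N_n\ge1)$ for every $n$.

\begin{proof}[Proof of Theorem~\ref{th:star}]
The inequality $Tv\ge v$ shows that $v(x)>0$ implies $\rs\ge1$.

\emph{Upper bound on $\br(\calT)$.} By K\"onig's lemma, $H_\rho$ is the decreasing limit, as $n\to\infty$, of the same infimum taken over sets that separate the root from generation $n$. It is therefore measurable. A cutset either contains the root or induces a cutset in the subtree of each child. With the obvious notation, this gives
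\[
H_\rho=1\wedge\rho^{-1}\sum_iH_\rho^{(i)}.
\]
Let $u(y)=\rho^{-1}\expE_y[H_\rho]$. Jensen's inequality, applied conditionally on the first generation, yields $\rho u\le Tu$. If $\rho>\rs$, it follows that $u(x)=0$, so that $H_\rho=0$ almost surely. Hence $\br(\calT)\le\rs$ almost surely.

\emph{Lower bound.} We use percolation, as in \cite{Lyons90}. Let $1\le\sigma<\rho<\rs$, and take $u\in pB_1(E)$ with $Tu\ge\rho u$ and $u(x)>0$. Keep each child independently with probability $1/\sigma$. This produces a BMC whose operator $G$ is $f\mapsto G(f/\sigma)$. By \eqref{eq:G} and the inequality $1-e^{-tz}\ge(1-e^{-t})(1\wedge z)$ for $t,z\ge0$,
\[
G(\delta u/\sigma)\ge(1-e^{-\delta/\sigma})Tu\ge\rho(1-e^{-\delta/\sigma})u\ge\delta u
\]
for small $\delta>0$. By \eqref{eq:subsol}, the thinned chain survives with probability at least $\delta u(x)>0$. In particular $v(x)>0$. Given $\calT$, a union bound over any cutset shows that the thinned chain survives with probability at most $H_\sigma$. Thus $\Pm_x(\br(\calT)\ge\sigma)>0$, and $\esssup\br(\calT)=\rs$ whenever $\rs>1$. If $\rs=1$, then $\br(\calT)=1$ almost surely on $\glSurv$, by the upper bound.
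\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\rp>0$. Take $0<\rho<\rp$ and $R>\rmom$, and functions $u\in pB_1(E)$ and $V\in pB(E)$ such that
\[
mu\ge\rho u,\qquad mV\le RV,\qquad V(y)\ge\expE_y[N_1^p]\ \ \forall y,\qquad u(x)>0,\qquad V(x)<\infty.
\]
We have $\rho u\le m1\le V$. Applying $m^n$ gives $\rho^{n+1}u(x)\le R^nV(x)$, so that $\rp\le\rmom<\infty$. Note also that if $V(y)<\infty$, then $V(X_i)<\infty$ for all $i$, $\Pm_y$-almost surely.

\emph{First part.} Let $q=p/(p-1)$ and $\eps>0$. Define
\[
f=\eps\,u^qV^{1-q}\ \text{ on }\{0<V<\infty\},\qquad f=0\ \text{ elsewhere}.
\]
Since $u\le V/\rho$, the function $f$ is bounded, $f(x)>0$, and $\eps^{1/q}u=f^{1/q}V^{1/p}$ on $\{V<\infty\}$. Fix $y$ with $f(y)>0$. Under $\Pm_y$, we have the two bounds
\[
\eps^{1/q}S_u\le S_f^{1/q}S_V^{1/p},\qquad \eps^{1/q}S_u\le(\eps^{p-1}N_1^p)^{1/p},
\]
the first by H\"older's inequality and the second because $u\le1$. Using the first when $S_f\le1$ and the second otherwise, we obtain
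\[
\eps^{1/q}S_u\le(1\wedge S_f)^{1/q}\,(S_V+\eps^{p-1}N_1^p)^{1/p}.
\]
Take expectations and apply H\"older's inequality again:
\[
\eps^{1/q}\rho\,u(y)\le Tf(y)^{1/q}\big((R+\eps^{p-1})V(y)\big)^{1/p}.
\]
Raising this to the power $q$ shows that $Tf\ge\rho^q(R+\eps^{p-1})^{1-q}f$ at $y$, and the same is trivially true where $f=0$. Hence $\rho^p\le(\rs)^{p-1}(R+\eps^{p-1})$. Now let $\eps\downarrow0$, $\rho\uparrow\rp$ and $R\downarrow\rmom$.

\emph{Second part.} Since $(\rp)^p>\rmom\ge\rp$, we have $\rp>1$. It is enough to prove \eqref{eq:growth} for $\rho$ close to $\rp$, so we may suppose that $\rho>1$ and $R<\rho^p$. We construct a time-dependent subsolution as a difference of two terms, in the manner customary for the FKPP equation. Let $\delta\in(0,1]$ and $\eta_n=(n+2)^{-2}$, and set
\[
a_n=\delta\rho^{-n}\prod_{k\ge n}(1-\eta_k),\qquad b_n=\sum_{k\ge n}R^{k-n}\eta_k^{1-p}a_{k+1}^p,\qquad f_n=(a_nu-b_nV)^+ .
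\]
The series converges because $R<\rho^p$. We have $a_0=\delta/2$ and $b_0\le C\delta^p$, with $C$ independent of $\delta$. We may thus fix $\delta$ so that $f_0(x)>0$.

We claim that $Gf_{n+1}\ge f_n$. For $z\ge0$ and $\eta\in(0,1)$,
\[
1-e^{-z}\ge(1-\eta)z-\eta^{1-p}z^p .
\]
Indeed, for $z\le\eta$ this follows from $1-e^{-z}\ge z-z^2/2$, and for $z>\eta$ the right-hand side is negative. If $V(y)<\infty$, then $a_{n+1}S_u-b_{n+1}S_V\le S_{f_{n+1}}\le a_{n+1}N_1$ under $\Pm_y$. So \eqref{eq:G} gives
\[
Gf_{n+1}(y)\ge(1-\eta_n)\rho\,a_{n+1}u(y)-\big(Rb_{n+1}+\eta_n^{1-p}a_{n+1}^p\big)V(y)=a_nu(y)-b_nV(y).
\]
As $Gf_{n+1}\ge0$, and $f_n=0$ where $V=\infty$, the claim follows.

We conclude with the supermartingale argument of \cite[Theorem 2.4]{MT}. By the claim, $Y_n=\prod_{|w|=n}(1-f_n(X_w))$ is a $[0,1]$-valued supermartingale. Its limit satisfies $\expE_x[Y_\infty]\le1-f_0(x)<1$, so $Y_\infty<1$ with positive probability. Since
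\[
1-Y_n\le\sum_{|w|=n}f_n(X_w)\le\delta\rho^{-n}N_n,
\]
we obtain \eqref{eq:growth}, and hence survival.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Suppose that $\expE_y[N_1^p]\le C$ for all $y$. If $V$ is a test function for $\rpp$, then $CV$ is one for $\rmom$. Thus $\rmom\le\rpp<\infty$, which gives the first part. For the second part, let $p\to\infty$ in $\rp\le(\rs)^{1-1/p}(\rpp)^{1/p}$. If $\rp>1$, then $(\rp)^p>\rpp$ for large $p$, and Theorems~\ref{th:star} and~\ref{th:main} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range} and Corollary~\ref{cor:iff}]
For a chain dominated by $\xi$, we know that $s\le a\le b\le\log\mu$. If $\alpha=1$, the remaining inequality is just $a\le b$. If $\alpha>1$, Corollary~\ref{cor:moments} gives $a-s\le(b-s)/p$ for all $1<p<\alpha$, and we let $p\uparrow\alpha$. The converse, along with the last sentence of the theorem, is proved in Section~\ref{sec:ex_discrete}.

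For the corollary, if $\alpha a>b$, apply Corollary~\ref{cor:moments} with some $p\in(1,\alpha)$ such that $pa>b$. If $\alpha a\le b$, apply Theorem~\ref{th:range} with $s=0$. Such a pair $(a,b)$ exists precisely when $\alpha<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cap}]
\emph{Lower bound.} Let $u$ be admissible with $u(x)>0$, and let $A_w$ be the weight of the litter of the particle $w$. Define
\[
W_n=\sum_{|w|=n}u(X_w)\prod_{w'\text{ strict ancestor of }w}A_{w'},\qquad e_n(y)=\expE_y[W_n^2].
\]
We have $W_{n+1}=A\sum_iW_n^{(i)}$. Given the first generation, the $W_n^{(i)}$ are independent, and $W_n^{(i)}$ is distributed as $W_n$ under $\Pm_{X_i}$. By induction, $\expE_y[W_n]=u(y)$. Consequently
\begin{equation}\label{eq:rec}
e_0=u^2,\qquad e_{n+1}=\hat m_ue_n+\Gamma_u,\qquad\text{where }\Gamma_u(y)=\expE_y\Big[A^2\sum_{i\ne j}u(X_i)u(X_j)\Big].
\end{equation}
Since $e_1=u^2+d_u$, another induction gives $e_n=u^2+\sum_{k<n}\hat m_u^kd_u$. Thus $e_n(x)\uparrow\calE_x(u)$. By the Cauchy--Schwarz inequality,
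\[
\Pm_x(N_n\ge1)\ge\Pm_x(W_n>0)\ge u(x)^2/\calE_x(u).
\]
Letting $n\to\infty$ yields $v(x)\ge\Capa(x)$.

\emph{Upper bound.} The function $v$ is admissible, so it suffices to show that $\calE_x(v)\le3v(x)$. For finitely many numbers $t_i\in[0,1]$, put $S=\sum_it_i$, $D=\sum_{i\ne j}t_it_j$ and $\Phi=1-\prod_i(1-t_i)$. We claim that
\begin{equation}\label{eq:pointwise}
\frac{3S+D}{(1\vee S)^2}\le3\big(2(1\wedge S)-\Phi\big).
\end{equation}
The third elementary symmetric function of the $t_i$ is at most $SD/6$. Bonferroni's inequality therefore gives $S-\Phi\ge D(3-S)/6$. If $S\le1$, then \eqref{eq:pointwise} reads $D\le3(S-\Phi)$, which follows. If $S\ge1$, it reads
\[
D/S^2\le3\big((1-\Phi)+(S-1)/S\big).
\]
For $1\le S\le2$, the right-hand side is at least $3(S-\Phi)/S\ge D(3-S)/(2S)\ge D/S^2$, because $S(3-S)\ge2$. For $S\ge2$, it is at least $3/2$, whereas $D\le S^2$. This proves the claim.

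Apply \eqref{eq:pointwise} with $t_i=v(X_i)$, multiply by $\theta^2$ where $\theta=v/Tv$, and take expectations. As $Gv=v$, we find
\[
\hat m_v(3v)+\Gamma_v\le3\theta^2(2Tv-v)=3\theta(2-\theta)v\le3v .
\]
Since $e_0=v^2\le3v$, the recursion \eqref{eq:rec} gives $e_n\le3v$ for all $n$.
\end{proof}

\section{Continuous-time results}
\label{sec:continuous}

We now work in the setting of \cite[Section 3]{MT}. Particles move independently in a Lusin space $E$ according to a right process $X^0$, which may have a finite lifetime and has semigroup $(P^0_t)$. A particle at $y$ branches at a bounded rate $r(y)$. It is then replaced by $\nu\ge2$ children, where $\nu$ has law $(p_n(y))_{n\ge2}$, and their positions $Z_1,\dots,Z_\nu$ are drawn from a kernel $K_\nu(y,\cdot)$. The laws of $\nu$ are assumed to be uniformly integrable. We write $\mathbf E_y$ for expectation over one such litter, and $Mf(y)=\mathbf E_y[\sum_if(Z_i)]$. The identity kernel is denoted by $I$.

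This defines a branching Markov process (BMP), with $N_t$ particles at time $t$ and expectation semigroup $(P_t)$. It satisfies $P_t1\le e^{Ct}$ for some constant $C$. Its eigenvalues are
\begin{align*}
\lp&=\sup\{\lambda\in\R:\exists u\in pB_1(E):\ P_tu\ge e^{\lambda t}u\ \forall t\ge0,\ u(x)>0\},\\
\lpp&=\inf\{\lambda\in\R:\exists V\in pB(E):\ P_tV\le e^{\lambda t}V\ \forall t\ge0,\ V\ge1,\ V(x)<\infty\}.
\end{align*}
Observed at integer times, the process is a BMC with mean kernel $P_1$, which we call the \emph{skeleton}. Let $\calT$ be its tree. The skeleton survives exactly when the BMP does, so Theorems~\ref{th:star} and~\ref{th:cap} apply to every BMP as they stand.

\subsection{Results}

The following identity is stated in \cite[Theorem 3.5]{MT} for purely local branching. It holds in general.

\begin{prop}\label{prop:skeleton}
For every BMP and every $x\in E$, we have $\rp(P_1)=e^{\lp}$.
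\end{prop}

For $p>1$, we consider the following hypothesis. It asks for bounded $p$-th moments only after a small part of the offspring has been removed.
\begin{itemize}
\item[(H$_p$)] For every $\eps>0$, there is a measurable rule for discarding some children from each litter, such that the number $\tilde\nu$ and the mean kernel $\tilde M$ of the retained children satisfy
\[
\sup_yr(y)\mathbf E_y[\tilde\nu^p]<\infty,\qquad r(M-\tilde M)\le\eps(rM+I).
\]
\end{itemize}

\begin{prop}\label{prop:H}
\begin{enumerate}
\item Let $\nu'=\#\{i:Z_i\ne y\}$ be the number of displaced children. If $\sup_yr(y)\mathbf E_y[(\nu')^p]<\infty$, then (H$_p$) holds. In particular, purely local branching satisfies (H$_p$) for all $p$.
\item If, for each $y$, the law of a uniformly chosen child under $K_n(y,\cdot)$ does not depend on $n$, then (H$_p$) holds for all $p$.
\end{enumerate}
\end{prop}

\begin{theo}\label{th:cont}
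Let $x\in E$.
\begin{enumerate}
\item Suppose that (H$_p$) holds and that $p\lp>\lpp$. Then $\Pm_x(\glSurv)>0$,
\begin{equation}\label{eq:growth_cont}
\Pm_x\Big(\liminf_{t\to\infty}\frac1t\log N_t\ge\lambda\Big)>0\qquad\text{for all }\lambda<\lp,
\end{equation}
and
\[
\frac{p\lp-\lpp}{p-1}\le\esssup\log\br(\calT)\le\lp .
\]
\item Suppose that (H$_p$) holds for all $p$ and that $\lp>0$. Then $\Pm_x(\glSurv)>0$, \eqref{eq:growth_cont} holds, and $\esssup\log\br(\calT)=\lp$.
\end{enumerate}
\end{theo}

The threshold is again optimal, even when the branching rate and the offspring law do not depend on the position.

\begin{theo}\label{th:cont_sharp}
Let $\xi\ge2$ be integer-valued, with mean $\mu<\infty$ and moment index $\alpha$. Consider the BMPs with $r\equiv1$ and $p_n\equiv\Pm(\xi=n)$, and let $0<a\le b\le\mu-1$. Every such BMP with $(\lp,\lpp)=(a,b)$ satisfies $\Pm_x(\glSurv)>0$ if and only if $\alpha a>b$.

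In particular, the implication $\lp>0\Rightarrow\Pm_x(\glSurv)>0$ holds for all motions and all branching kernels if and only if all moments of $\xi$ are finite.
\end{theo}

A single law with finite mean is uniformly integrable, so the counterexamples satisfy the standing assumptions of \cite{MT}. By Proposition~\ref{prop:H}, they must combine heavy tails with a dependence between the size of a litter and its location.

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:skeleton}]
The inequality $\rp(P_1)\ge e^{\lp}$ is immediate. Conversely, let $u\in pB_1(E)$ satisfy $P_1u\ge e^\lambda u$ and $u(x)>0$. Put $\hat P_t=e^{-\lambda t}P_t$, and choose $C\ge0$ with $\hat P_t1\le e^{Ct}$ for all $t$. Call $f\in pB_1(E)$ \emph{good} if $\hat P_df\ge f$ for all rational $d\ge0$.

Let $g_0=1$ and $g_{n+1}=\inf_d\hat P_dg_n$, the infimum being over rational $d\ge0$. These functions decrease to a limit $g$, and they dominate every good function. By dominated convergence $g$ is good, so it is the largest good function.

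For integers $k\ge0$ we have $\hat P_{d+k}u\ge\hat P_du$. It follows that $e^{-C}\sup_{d\in\mathbb Q\cap[0,1)}\hat P_du$ is good, whence $g(x)\ge e^{-C}u(x)>0$. For any real $h\ge0$, the function $e^{-Ch}\hat P_hg$ is good as well, whence $\hat P_hg\le e^{Ch}g$. Therefore, for real $t\ge0$ and rational $d>t$,
\[
g\le\hat P_dg=\hat P_t\hat P_{d-t}g\le e^{C(d-t)}\hat P_tg .
\]
Letting $d\downarrow t$ gives $P_tg\ge e^{\lambda t}g$. Thus $\lp\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Let $\eps_K=\sup_y\mathbf E_y[\nu;\nu>K]$, which tends to $0$ as $K\to\infty$. In the first case, retain all displaced children and at most $K$ of the others. Then $\tilde\nu\le\nu'+K$ and $M-\tilde M\le\eps_KI$. In the second case, discard every litter of size greater than $K$. If $k(y,\cdot)$ is the common law of a uniformly chosen child, then $M-\tilde M\le\eps_Kk\le\eps_KM$.
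\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
The second part follows from the first by letting $p\to\infty$, since $\lpp<\infty$. The upper bound on $\br(\calT)$ follows from Theorem~\ref{th:star} and Proposition~\ref{prop:skeleton}. For the rest, fix $\eps\in(0,1)$ and remove the children discarded under (H$_p$), together with their descendants. We mark the objects attached to this pruned process with a tilde.

\emph{Step 1: moments of the pruned skeleton.} Let $\bar N_t$ be one plus the number of children born in the pruned process up to time $t$, so that $\tilde N_t\le\bar N_t$. A branching event increases $\bar N^p$ by
\[
(\bar N+\tilde\nu)^p-\bar N^p\le p2^{p-1}\tilde\nu^p\bar N^{p-1},
\]
and at most $\bar N$ particles are alive. Put $\tau_k=\inf\{t:\bar N_t\ge k\}$ and $C_1=p2^{p-1}\sup_yr(y)\mathbf E_y[\tilde\nu^p]$. The compensation formula gives
\[
\expE_y[\bar N^p_{t\wedge\tau_k}]\le1+C_1\int_0^t\expE_y[\bar N_h^p;\,h<\tau_k]\,dh<\infty .
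\]
By the lemmas of Gronwall and Fatou, $\sup_y\expE_y[\tilde N_1^p]\le e^{C_1}$.

\emph{Step 2: eigenvalues of the pruned skeleton.} Let $c=\|r\|_\infty+1$. We may realise the BMP by giving each particle a Poisson clock of rate $c$. When it rings at $y$, the particle branches with probability $r(y)/c$, and otherwise carries on. Put $B=rM+(c-r)I$. Then $P_1=\sum_{k\ge0}Q_k$, where
\[
Q_k=e^{-c}\int_{0<t_1<\dots<t_k<1}P^0_{t_1}BP^0_{t_2-t_1}B\cdots BP^0_{1-t_k}\,dt_1\cdots dt_k
\]
is the mean kernel of the particles whose ancestral line has seen exactly $k$ rings. In particular $Q_k1\le\|B1\|_\infty^k/k!$. The same expansion holds for $\tilde P_1$, with $\tilde B=r\tilde M+(c-r)I$ in place of $B$. Since $B\ge rM+I$, hypothesis (H$_p$) gives $\tilde B\ge(1-\eps)B$. Hence
\[
\sum_{k\ge0}(1-\eps)^kQ_k\le\tilde P_1\le P_1 .
\]
The upper bound yields $\rpp(\tilde P_1)\le\rpp(P_1)\le e^{\lpp}$.

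Now define $q>1$ by $1-\eps=2^{1-q}$, and let $C_2=\exp(2\|B1\|_\infty)$. If $u\in pB_1(E)$ and $P_1u\ge e^\lambda u$, then H\"older's inequality gives
\[
e^\lambda u\le\sum_kQ_ku\le\Big(\sum_k(1-\eps)^kQ_k(u^q)\Big)^{1/q}\Big(\sum_k2^kQ_k1\Big)^{1-1/q}\le\big(\tilde P_1(u^q)\big)^{1/q}C_2^{1-1/q}.
\]
Using $u^q$ as a test function, we find $\rp(\tilde P_1)\ge e^{q\lp}C_2^{1-q}$. As $\eps\downarrow0$ we have $q\downarrow1$, so this lower bound tends to $e^{\lp}$.

\emph{Step 3: integer times.} For small $\eps$, Step 2 gives $\rp(\tilde P_1)^p>e^{\lpp}\ge\rpp(\tilde P_1)$. By Step 1, we may apply Corollary~\ref{cor:moments}(1) and Theorem~\ref{th:star} to the pruned skeleton, whose tree is contained in $\calT$. Letting $\eps\downarrow0$, we obtain survival, the lower bound on $\esssup\log\br(\calT)$, and \eqref{eq:growth_cont} along integer times.

\emph{Step 4: all times.} This argument is taken from \cite{MT}. Let $\lambda<\lambda_1<\lp$. Apply the strong Markov property at the first time $t\in[n,n+1]$ with $N_t\le e^{\lambda n}$, followed by Markov's inequality. This gives
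\[
\Pm_x\Big(\inf_{n\le t\le n+1}N_t\le e^{\lambda n},\ N_{n+1}\ge e^{\lambda_1n}\Big)\le e^{(\lambda-\lambda_1)n}\sup_{h\le1}\|P_h1\|_\infty .
\]
By the Borel--Cantelli lemma, $\liminf_tt^{-1}\log N_t\ge\lambda$ almost surely on the event $\{\liminf_nn^{-1}\log N_n>\lambda_1\}$. This event has positive probability by Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont_sharp}]
If $\alpha a>b$, choose $p\in(1,\alpha)$ with $pa>b$. Then (H$_p$) holds without discarding anything, and Theorem~\ref{th:cont} applies. For $\alpha a\le b$, a process that dies out is constructed in Section~\ref{sec:ex_continuous}.
\end{proof}

\section{Examples and counter-examples}
\label{sec:examples}

\subsection{Bottlenecks}

In our examples the population grows at rate $b$, except at sparse times $n_j$, when only rare litters of size about $\ell_j$ are let through. The expected number of litters that pass is about $e^{sn_j}$, whereas the expected number of particles that pass is about $e^{an_j}$. Rare large litters were already used to force extinction in \cite{BRZ}, with offspring laws that are not uniformly integrable. Here they have to be drawn from the tail of a prescribed law.

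\begin{lem}\label{lem:bottleneck}
Let $\xi$ have mean $\mu\in(0,\infty)$ and moment index $\alpha$. Suppose that $s\le a\le b$ and $a-s\le(b-s)/\alpha$.
\begin{enumerate}
\item There are positive integers $n_1<n_2<\cdots$ and $\ell_1,\ell_2,\dots$, and events $F_j\subset\{\ell_j\le\xi<2\ell_j\}$ determined by $\xi$ and an independent coin, with the following properties. We have $n_1+\dots+n_{j-1}=o(n_j)$, and $\pi_j=\Pm(F_j)$ and $\beta_j=\expE[\xi;F_j]$ satisfy
\[
0<\pi_j\le\frac{e^{-(b-s)n_j}}{j},\qquad\log\ell_j=(a-s)n_j+o(n_j),\qquad\log\beta_j=-(b-a)n_j+o(n_j).
\]
\item Let $g_j\in(0,1]$ satisfy $\log g_j=\log\beta_j+O(1)$, and let $z_n=c_ne^{bn}\prod_{j:\,n_j<n}g_j$ with $c_n\in[\frac12,1]$. Then $z_n\le e^{bn}$ and
\begin{equation}\label{eq:zn}
\liminf_{n\to\infty}\frac{\log z_n}{n}=\lim_{j\to\infty}\frac{\log z_{n_j+1}}{n_j}=a,\qquad\limsup_{n\to\infty}\frac{\log z_n}{n}=b .
\end{equation}
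\end{enumerate}
\end{lem}

\begin{proof}
\emph{First part.} If $a=s$, take $n_j=j!$ and $\ell_j=\ell$, where $\ell\ge1$ is fixed with $\Pm(\ell\le\xi<2\ell)>0$.

If $a>s$, then $\alpha<\infty$, and $\sum_i2^{ip}\,\Pm(2^i\le\xi<2^{i+1})=\infty$ for every $p>\alpha$. Hence there are $\ell_j\to\infty$ with $\Pm(\ell_j\le\xi<2\ell_j)\ge\ell_j^{-\alpha-o(1)}$. Put $n_j=\lceil(a-s)^{-1}\log\ell_j\rceil$, and pass to a subsequence along which the $n_j$ are sufficiently sparse.

In both cases $\log\ell_j$ has the required behaviour. Moreover $\Pm(\ell_j\le\xi<2\ell_j)\ge e^{-(b-s)n_j-o(n_j)}$, where in the second case we use $\alpha(a-s)\le b-s$. Choose the bias of the coin so that
\[
\pi_j=\min\big\{\Pm(\ell_j\le\xi<2\ell_j),\ e^{-(b-s)n_j}/j\big\}.
\]
Then $\log\pi_j=-(b-s)n_j+o(n_j)$. The estimate for $\beta_j$ follows from $\ell_j\pi_j\le\beta_j\le2\ell_j\pi_j$.

\emph{Second part.} By sparseness, $\log z_n=bn-(b-a)n_j+o(n_j)$, uniformly over $n_j<n\le n_{j+1}$. This is at least $an+o(n)$. It equals $an+o(n)$ at $n=n_j+1$, and $bn+o(n)$ at $n=n_{j+1}$.
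\end{proof}

\subsection{Discrete time: the construction for Theorem~\ref{th:range}}
\label{sec:ex_discrete}

Let $s,a,b$ satisfy the second condition of Theorem~\ref{th:range}. Take $E=\N_0$, $x=0$ and $\eps_n=2^{-n-2}e^{-(b-s)(n+1)}$. A particle at $n$ has no children with probability $1-e^b/\mu$. Otherwise it draws a copy of $\xi$ and proceeds as follows:
\begin{itemize}
\item with probability $\eps_n$, it has $\xi$ children at $0$;
\item with probability $1-\eps_n$, it has $\xi$ children at $n+1$, unless $n=n_j$ and $F_j$ fails, in which case it has none.
\end{itemize}
This chain is irreducible and dominated by $\xi$. Its mean kernel is
\[
mf(n)=m_nf(n+1)+e^b\eps_nf(0),
\]
where $m_n=e^b(1-\eps_n)$ for $n\notin\{n_1,n_2,\dots\}$ and $m_{n_j}=e^b(1-\eps_{n_j})\beta_j/\mu$. Since $\sum_n\eps_n\le\frac12$, Lemma~\ref{lem:bottleneck}(2) applies to $z_n=m_0\cdots m_{n-1}$, with $g_j=\beta_j/\mu$.

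\emph{The value of $\rpp$.} We have $m1\le e^b$, so $\rpp\le e^b$. The reverse inequality follows from $\expE_0[N_n]\ge z_n$, \eqref{eq:mean} and \eqref{eq:zn}.

\emph{Upper bounds on $\rp$ and $\rs$, and extinction.} Let $\sigma\ge e^s$, and let $u\in pB_1(E)$ satisfy $mu\ge\sigma u$. Iterating this inequality along $0,1,\dots,n$ gives
\[
u(0)\le\sigma^{-n}z_nu(n)+u(0)\sum_{k<n}\sigma^{-k-1}z_ke^b\eps_k .
\]
The last sum is at most $\sum_k2^{-k-2}=\frac12$. Hence
\begin{equation}\label{eq:iterate}
u(0)\le2\sigma^{-n}z_nu(n)\qquad\text{for all }n.
\end{equation}
If $\sigma>e^a$, then \eqref{eq:zn} forces $u(0)=0$. Thus $\rp\le e^a$.

Suppose now that $Tu\ge\sigma u$, still with $\sigma\ge e^s$. Then $\sigma u(n_j)\le\Pm_{n_j}(N_1\ge1)\le\pi_j+\eps_{n_j}$, and \eqref{eq:iterate} gives
\[
u(0)\le2\sigma^{-1}e^{(b-s)n_j}(\pi_j+\eps_{n_j})\le2\sigma^{-1}\big(j^{-1}+2^{-n_j}\big)\longrightarrow0 .
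\]
Thus $\rs\le e^s$. If $s\le0$, we may take $\sigma=1$ and $u=v$, which shows that $\Pm_0(\glSurv)=0$.

\emph{Lower bounds on $\rp$ and $\rs$.} For $0<\sigma<e^a$ and $\delta>0$, the function $u(n)=\delta\sigma^n/z_n$ is bounded by \eqref{eq:zn}, and it satisfies $m_nu(n+1)=\sigma u(n)$. Thus $\rp\ge e^a$.

If moreover $\sigma<e^s$, then
\[
\ell_j\,u(n_j+1)=\delta\exp\big((\log\sigma-s)n_j+o(n_j)\big)\longrightarrow0.
\]
Given $\eta\in(0,1)$, choose $K$ with $\expE[\xi;\xi\le K]\ge(1-\eta)\mu$. Then choose $\delta$ so small that $Ku\le1$ and $2\ell_ju(n_j+1)\le1$ for all $j$. The truncation in $T$ now affects neither the litters of size at most $K$ nor those sent from $n_j$ to $n_j+1$. Therefore
\[
Tu(n)\ge(1-\eta)m_nu(n+1)=(1-\eta)\sigma u(n)\qquad\text{for all }n,
\]
and so $\rs\ge e^s$. This completes the proof of Theorem~\ref{th:range}. \qed

\subsection{Continuous time: the construction for Theorem~\ref{th:cont_sharp}}
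\label{sec:ex_continuous}

Let $0<a\le b\le\mu-1$ and $\alpha a\le b$. Apply Lemma~\ref{lem:bottleneck} with $s=0$, put $n_0=0$, and let
\[
E=\bigcup_{j\ge1}\{j\}\times[n_{j-1},n_j+1)\subset\R^2,\qquad x=(1,0).
\]
We call the first coordinate the \emph{level}. Under $X^0$, the level is constant and the second coordinate increases at unit speed. The particle is killed at rate $\mu-1-b$, and also on reaching $(j,n_j+1)$. Particles branch at rate $1$, with offspring law $\xi$. The children of a particle at $(j,t)$ are born at $(j,t)$, unless $t\ge n_j$ and $F_j$ occurs, in which case they are all born at $(j+1,t)$.

Under $\Pm_x$, all particles alive at an integer time $n$ occupy one point $y_n$. Namely $y_0=x$, and $y_n=(j,n)$ for $n_{j-1}<n\le n_j$. The skeleton is thus a branching process in a varying environment, with means $m_n=P_11(y_n)$. For $n\notin\{n_1,n_2,\dots\}$ we have $m_n=e^b$.

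Now start from one particle at $y_{n_j}$, and let $h\in[0,1)$. The expected number of particles on level $j$ at time $h$ is $e^{(b-\beta_j)h}$. Each of them sends litters to level $j+1$ at rate $\pi_j$, and hence particles at mean rate $\beta_j$. On level $j+1$ the expected population grows at rate $b$, and only that level is occupied at time $1$. Therefore
\[
m_{n_j}=\int_0^1e^{(b-\beta_j)h}\beta_je^{b(1-h)}\,dh=e^b(1-e^{-\beta_j}),\qquad
\Pm_{y_{n_j}}(N_1\ge1)\le\int_0^1e^{(b-\beta_j)h}\pi_j\,dh\le e^b\pi_j .
\]
Since $\beta_j\le\mu$, Lemma~\ref{lem:bottleneck}(2) applies to $z_n=\expE_x[N_n]$, with $g_j=1-e^{-\beta_j}$.

We have $P_t1\le e^{bt}$ on $E$, so $\lpp\le b$. Applying \eqref{eq:mean} to the skeleton and using \eqref{eq:zn}, we get $\lpp\ge b$ and $\lp\le a$. For $0<\sigma<e^a$, let $u(y_n)=\sigma^n/z_n$ for all $n$, and $u=0$ elsewhere. This function is bounded and satisfies $P_1u\ge\sigma u$, so Proposition~\ref{prop:skeleton} gives $\lp\ge a$. Thus $(\lp,\lpp)=(a,b)$. However,
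\[
\Pm_x(N_{n_j+1}\ge1)\le z_{n_j}e^b\pi_j\le e^b/j\longrightarrow0,
\]
so the process dies out almost surely. This completes the proof of Theorem~\ref{th:cont_sharp}. \qed

\subsection{The population can grow faster than $\rp$}
\label{sec:ex_growth}

Consider a deterministic chain with types $x_0,x_1,\dots$ and $0,1,\dots$, started from $x=x_0$. A particle of type $x_n$ has one child of type $x_{n+1}$ and one of type $n$. A particle of type $k\ge1$ has two children of type $k-1$, and a particle of type $0$ has none.

The tree has a single infinite ray, so $\br(\calT)=1$. By Theorem~\ref{th:star} and Corollary~\ref{cor:moments}, $\rp=1$. On the other hand, $N_{2n}\ge2^{n-1}$ and $N_{2n+1}\ge2^n$, so $\liminf_nN_n^{1/n}\ge\sqrt2$. Even for bounded offspring, then, $\rp$ measures the dimension of the set of infinite lines of descent, and only bounds the growth of the population from below.

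\end{document}
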